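\documentclass[a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newcommand{\Pa}{\mathrm{P}}
\newcommand{\Pst}{\mathrm{P}_{st}}
\newcommand{\Pss}{\mathrm{P}_{s't'}}
\newcommand{\Ci}{\mathrm{C}}
\newcommand{\Tr}{\mathrm{T}}
\newcommand{\Fo}{\mathrm{F}}
\newcommand{\SpT}{\mathrm{SpT}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\cG}{\mathcal{G}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cl}{Claim}

\title{A dichotomy for packing, covering and partitioning problems\\
by maximum degree and excluded minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bern\'ath and Kir\'aly classified 44 problems that ask for a packing,
covering or partition of the edges of a graph by two objects, each a
path, circuit, forest, tree, spanning tree or cut. For 42 of them we
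determine the complexity on every minor-closed class under every bound
on the maximum degree. In particular, in cubic planar graphs it is
NP-complete to partition the edges into two trees, to partition them
into a tree and a spanning tree, and to find an $s$-$t$ path
edge-disjoint from a spanning tree. In subcubic graphs, finding a
circuit edge-disjoint from a spanning tree is NP-complete if a single
crossing is allowed, and polynomial if some graph with at most one
crossing is excluded as a minor. These results answer questions of
Bern\'ath and Kir\'aly and of Yang. The other two problems are
4-colouring and partitioning the nodes into two induced forests; the
latter is shown to be NP-complete in simple planar graphs of maximum
degree 7.
\end{abstract}

\section{Introduction}

Graphs may have parallel edges but no loops, and input graphs are
connected. A graph is \textbf{cubic} if all degrees are 3, and
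\textbf{subcubic} if they are at most 3. A \textbf{single-crossing
graph} is one that can be drawn in the plane with at most one crossing.
A path or circuit $Q$ of $G$ is \textbf{non-separating} if $G-E(Q)$ is
connected. Membership in a minor-closed class refers to the underlying
simple graph.

We use the notation of Bern\'ath and Kir\'aly \cite{BK}. The symbols
$\Pa$, $\Pst$, $\Ci$, $\Fo$, $\Tr$, $\SpT$ and $\Cut$ stand for a path,
a path with given ends, a circuit, a forest, a tree, a spanning tree and
a cut. Problem $\mathrm A\wedge\mathrm B$ asks for edge-disjoint objects
of types A and B (\textbf{packing}), Problem $\mathrm A\cup\mathrm B$
asks for two such objects that together contain all edges
(\textbf{covering}), and Problem $\mathrm A+\mathrm B$ requires both
(\textbf{partitioning}). After trivial and repeated cases are removed,
44 problems remain. By \cite{BK}, ten of them are polynomial and 34 are
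NP-complete.

Much less was known for restricted inputs. In \cite{BK}, ten problems
are proved NP-complete in subcubic planar graphs, and 18 more in planar
graphs of maximum degree 4. Yang \cite{Yang} added $\Pst\wedge\SpT$,
$\Tr+\SpT$ and $\Ci\wedge\SpT$ to the second list, correcting an earlier
claim that the last one is polynomial in planar graphs. He asked what
happens to these three problems in subcubic, and then in cubic, planar
graphs. Both papers leave open the planar case of $\Tr+\Tr$, which is
NP-complete in general \cite{BB,Pal}. They also ask about planar
$\Cut+\Fo$; without a degree bound its NP-completeness follows from
Hakimi and Schmeichel \cite{HS}.

Our main result gives the exact boundary of tractability for 32 of the
34 NP-complete problems. Graphs of maximum degree at most 2 are trivial,
so we omit them.

\begin{thm}\label{thm:main}
Let $\cG$ be a minor-closed class of graphs, possibly the class of all
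graphs, and let $\Delta\in\{3,4,\dots,\infty\}$. Restrict a problem of
Table~\ref{tab} to the members of $\cG$ of maximum degree at most
$\Delta$. The restriction is NP-complete in the following cases:
\begin{itemize}
\item for type I, if $\cG$ contains all planar graphs;
\item for type II, if $\cG$ contains all planar graphs and $\Delta\ge4$;
\item for type III, if $\cG$ contains all planar graphs and
$\Delta\ge4$, or if $\cG$ contains all single-crossing graphs.
\end{itemize}
This holds even for simple graphs. In every other case the restriction
is solvable in polynomial time.
\end{thm}

\begin{table}[ht]
\centering
\caption{THE 32 PROBLEMS OF THEOREM \ref{thm:main}}\label{tab}
\medskip
\begin{tabular}{|l|c|l|l|}
\hline
\textbf{Problems}&\textbf{Type}&\textbf{NP-complete for}&\textbf{Reference}\\
\hline\hline
$\Pa+\Tr$, $\Pa+\SpT$, $\Pst+\Tr$, $\Pst+\SpT$,&I&cubic planar&Theorem \ref{thm:cubic}\\
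$\Tr+\SpT$, $\Pst\wedge\SpT$&&&\\ \hline
$\Tr+\Tr$&I&cubic planar&Theorem \ref{thm:TT}\\ \hline
$\Pa\cup\Pa$, $\Pa\cup\Pst$, $\Pst\cup\Pss$,&I&subcubic planar&Theorem \ref{thm:cover}\\
$\Pa\cup\Ci$, $\Pst\cup\Ci$, $\Ci\cup\Ci$&&&\\ \hline
$\Cut+\Tr$ and, for $\mathrm A\in\{\Pa,\Pst,\Ci\}$,&I&subcubic planar&\cite{BK}\\
$\mathrm A+\Fo$, $\Cut+\mathrm A$, $\Cut\cup\mathrm A$&&&\\ \hline
$\Pa+\Pa$, $\Pa+\Pst$, $\Pst+\Pss$,&II&planar, $\Delta=4$&\cite{BK}\\
$\Pa+\Ci$, $\Pst+\Ci$, $\Ci+\Ci$&&&\\ \hline
$\Ci+\Tr$, $\Ci+\SpT$, $\Ci\wedge\SpT$&III&planar, $\Delta=4$&\cite{BK,Yang}\\
&&subcubic single-crossing&Theorem \ref{thm:cross}\\ \hline
\end{tabular}
\end{table}

The two problems missing from the table are node-colouring problems, and
we do not obtain a dichotomy for them. Problem $\Cut\cup\Cut$ is
4-colourability. Problem $\Cut+\Fo$ asks for a partition of the nodes
into two induced forests, and Theorem~\ref{thm:cutF} gives a partial
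result for it.

We point out why degree 3 needs a new approach. The reductions of
\cite{Pal,BK,Yang} send a path along a chain of circuits associated with
the variables, and we keep this outline. In \cite{BK,Yang} a clause is a
node that must stay connected to the rest of the graph, and Yang's
planar version relies on nodes of degree 4 at which paths cross. Our
constraints are carried by \emph{faces}: in a subcubic plane graph, a
non-separating path cannot return to a face that it has left.

\section{NP-completeness proofs}\label{sec:npc}

Membership in NP is immediate throughout, so we only prove hardness.

\subsection{NP-completeness proofs for cubic planar graphs}

We reduce from two problems about a formula $\varphi$, given with a
plane drawing of its variable--clause incidence graph $I$.

\begin{prob}\label{pr:one}
Each clause consists of three unnegated variables. Is there an
assignment with exactly one true variable in each clause?
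\end{prob}

\begin{prob}\label{pr:sat}
Each clause consists of three literals (repetitions give parallel edges
of $I$), and around each variable the edges of its unnegated occurrences
are consecutive. Is $\varphi$ satisfiable?
\end{prob}

Problem~\ref{pr:one} is NP-complete by Mulzer and Rote \cite{MR}.
Problem~\ref{pr:sat} contains planar monotone rectilinear 3SAT, which is
NP-complete by de Berg and Khosravi \cite{dBK}.

Let $P$ be a path with $k\ge1$ edges in a connected plane graph $G$, and
suppose that its inner nodes have degree 3. At each inner node the third
edge leaves to the left or to the right. Cutting $P$ at the nodes of the
first kind gives subpaths, each with a single face on its left. We call
such a subpath a \textbf{contact} of $P$ with that face. Contacts on the
right are defined in the same way. There are $k+1$ contacts in total.

\begin{lem}\label{lem:contact}
The path $P$ is non-separating if and only if it has at most one contact
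with each face. The graph $G-E(P)$ is a spanning tree if and only if $P$
has exactly one contact with each face.
\end{lem}

\begin{proof}
Consecutive edges of $P$ lie in a common contact. Hence the duals of the
edges of $P$ form a connected graph $P^*$ with $k$ edges, whose nodes
are the faces having a contact. It is a tree exactly when the $k+1$
contacts belong to different faces. By planar duality, $G-E(P)$ is
connected exactly when $P^*$ has no circuit or loop, and it is a
spanning tree exactly when $P^*$ is a spanning tree of the dual.
\end{proof}

Given an instance $\varphi$ of either problem, we construct a plane
graph $G_\varphi$ in three steps.

\paragraph{The line.}
We draw a simple curve $L$, unbounded at both ends, and call its sides
upper and lower. It has the following properties.
\begin{itemize}
\item It passes through every variable, so that the edges of unnegated
occurrences leave on the upper side and the others on the lower side.
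\item For Problem~\ref{pr:one} it avoids the clauses. For
Problem~\ref{pr:sat} it passes through every clause, with two edges
leaving on the upper side and one on the lower side.
\item Elsewhere it meets $I$ only in crossings, and it crosses every
edge at least once.
\end{itemize}
To obtain $L$, take a polygonal drawing of $I$ in general position with
a bounded number of bends per edge. Mark the nodes to be visited and one
inner point of each edge. From a horizontal line below the drawing, push
a thin finger up to each marked point. Let it wind at most once around
the point, and end in a small sector containing just the edges (or the
half-edge) that should leave on the lower side. A finger crosses each
edge a bounded number of times, so the construction is polynomial.

From now on we picture $L$ as a horizontal line. The components of
$I\setminus L$ are called \textbf{combs}. A comb is either a piece of an
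edge, with two ends on $L$, or (for Problem~\ref{pr:one}) a star around
a clause, with three ends on $L$. At most one end of a comb is a node of
$I$; the others are crossings.

\paragraph{The track.}
We replace each point of $I\cap L$ by a \textbf{cell}. A cell has a left
and a right \textbf{pole} on $L$, and some edges on its upper and lower
boundary are its \textbf{ports}. Each end of a comb is attached to the
midpoint of its own port, preserving the planar order. The combs only
guide the construction and are not part of $G_\varphi$.

A \textbf{switch} is a cell that is a circuit, made of an upper and a
lower arc between the poles. An arc with $j\ge0$ ports has $j+2$ edges,
the ports being those not incident with a pole. Variables and crossings
become switches. Thus the switch of a crossing has one port on each arc.
A clause on $L$ becomes the cell of Figure~\ref{fig}. It has poles $p,q$
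and consists of
\begin{itemize}
\item the upper path $p\,x_1a_1a_2x_2\,y_1b_1b_2y_2\,q$, with ports
$a_1a_2$ and $b_1b_2$;
\item the lower path $p\,w_1c_1c_2w_2\,q$, with port $c_1c_2$;
\item the two \textbf{detours} $x_1u_1u_2x_2$ and $y_1v_1v_2y_2$;
\item the three \textbf{fence edges} $u_1w_1$, $u_2v_1$ and $v_2w_2$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[yscale=0.8,
 dot/.style={circle,fill,inner sep=1.3pt}]
\foreach \n/\x/\y/\w/\t in {p/0/0/left/p,q/9/0/right/q,
 x1/1/1/above/x_1,x2/4/1/above/x_2,y1/5/1/above/y_1,y2/8/1/above/y_2,
 a1/2/2/above/a_1,a2/3/2/above/a_2,b1/6/2/above/b_1,b2/7/2/above/b_2,
 u1/2/0.2/above/u_1,u2/3/0.2/above/u_2,v1/6/0.2/above/v_1,
 v2/7/0.2/above/v_2,w1/2/-1/below/w_1,w2/7/-1/below/w_2,
 c1/4/-1/below/c_1,c2/5/-1/below/c_2}
 \node[dot,label=\w:{$\t$}] (\n) at (\x,\y) {};
\draw (p)--(x1)--(a1)--(a2)--(x2)--(y1)--(b1)--(b2)--(y2)--(q);
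\draw (p)--(w1)--(c1)--(c2)--(w2)--(q);
\draw (x1)--(u1)--(u2)--(x2) (y1)--(v1)--(v2)--(y2);
\draw[dashed] (u1)--(w1) (u2)--(v1) (v2)--(w2);
\draw[line width=2pt] (a1)--(a2) (b1)--(b2) (c1)--(c2);
\end{tikzpicture}
\caption{A clause cell. Ports are thick and fence edges are dashed.}
\label{fig}
\end{figure}

Add a switch without ports before the first cell and another after the
last. Join the facing poles of consecutive cells by a \textbf{link}, a
path with four inner nodes $\ell_1,\dots,\ell_4$. Call $\ell_1\ell_2$
its upper \textbf{base} and $\ell_3\ell_4$ its lower base. Join a new
node $s$ to the first pole and a new node $t$ to the last pole by single
edges. The edges defined so far, except the fence edges, form the
\textbf{track}. An $s$-$t$ path in the track is a \textbf{route}.

The \textbf{upper nodes} are $s$, $t$, the inner nodes of upper arcs,
and all nodes $a_i,b_i,\ell_1,\ell_2$. The \textbf{lower nodes} are $s$,
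the inner nodes of lower arcs, and all nodes $c_i,\ell_3,\ell_4$. The
upper nodes cut the uppermost route into \textbf{segments}, and the
lower nodes do the same to the lowermost route. Every port is a segment.

\paragraph{The fences.}
The track, the combs and the two rays of $L$ beyond $s$ and $t$ divide
the plane outside the cells into upper and lower \textbf{regions}. The
boundary of every region contains one side of a whole link. This is
clear if the region borders no comb. Otherwise its boundary follows a
comb from one port to another. One of these two is the only port on an
arc of a crossing switch, and from there the boundary continues along a
link.

In an upper region, list the upper nodes on its boundary in cyclic order
as $f_1,\dots,f_k$, so that $f_kf_1$ is an upper base. Here $k\ge4$.
Draw in the region a path $f_1g_2\dots g_{k-1}f_k$ with new inner nodes,
called its \textbf{spine}, and the edges $g_if_i$ for $1<i<k$. The spine
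and the base bound a face. Do the same in each lower region with lower
nodes. All these new edges are fence edges too.

This completes $G_\varphi$. It is simple, connected and plane, $t$ has
degree 2, and all other nodes have degree 3. Its faces are
\begin{enumerate}
\item[(i)] the faces inside the cells;
\item[(ii)] one face for each comb, whose track edges are the ports of
that comb;
\item[(iii)] one face for each segment that is not a port, whose track
edges are those of that segment.
\end{enumerate}
The outer face is the face of the last lower segment. It is incident
with $t$, and with $s$ between the two fence edges at $s$.

\begin{lem}\label{lem:route}
\textup{(a)} For Problem~\ref{pr:one}, the complement of a route is a
spanning tree if and only if the route uses exactly one port of each
comb. Such a route exists if and only if $\varphi$ is a yes-instance.

\textup{(b)} For Problem~\ref{pr:sat}, there is a non-separating route
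if and only if $\varphi$ is satisfiable.
\end{lem}

\begin{proof}
We count the contacts of a route $R$. It has exactly one with the face
inside each switch. In a clause cell, $R$ takes either the lower path or
the upper path with some of the two detours. If it takes both detours,
it has two contacts with the face $w_1u_1u_2v_1v_2w_2c_2c_1$. In the
other four cases it has at most one contact with each face inside the
cell. These four are exactly the cases in which $R$ uses a port of the
cell, and each of the three ports can be the only one used.

Every segment in (iii), except the segments $a_2x_2y_1b_1$, contains an
edge common to all routes and meets $R$ in a single subpath. Its face
thus has exactly one contact. The face of $a_2x_2y_1b_1$ has at most
one. Finally, the ports of a comb lie in different cells, so each one
used by $R$ is a separate contact with the face of the comb.
Lemma~\ref{lem:contact} now gives the first sentence of (a). It also
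shows that in (b), $R$ is non-separating if and only if it uses at most
one port of each comb and at least one port of each clause cell.

Follow an edge of $I$ from a variable to a clause. We meet ports
$\pi_0,\pi'_1,\pi_1,\dots,\pi'_j,\pi_j$, where $\pi_0$ belongs to the
variable, $\pi_{i-1}$ and $\pi'_i$ are the ports of a comb, and $\pi'_i$
and $\pi_i$ are the ports of a crossing switch. Every route uses exactly
one of $\pi'_i,\pi_i$.

In (a), call a variable true if $R$ uses its upper arc. Exactly one port
of each two-ended comb is used if and only if, along every edge of $I$,
either all or none of $\pi_0,\dots,\pi_j$ are used. The three-ended combs
then express exactly the clauses.

In (b), call a variable true if $R$ uses its lower arc, so that $\pi_0$
is used exactly when its literal is false. Let $R$ be non-separating.
For a false literal it uses $\pi_0$, hence $\pi_1,\dots,\pi_j$, and
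hence not the corresponding port of the clause cell. So every clause has
a true literal. Conversely, given a satisfying assignment, use $\pi_i$
exactly when $\pi_0$ is used, and in each clause cell use only the port
of one true literal. This route is non-separating.
\end{proof}

To \textbf{block} an edge is to subdivide it and attach a pendant edge
to the new node. If a path or circuit uses both halves of a blocked
edge, then the pendant edge is a component of its complement.

\begin{thm}\label{thm:cubic}
Problems $\Pst\wedge\SpT$, $\Pa+\Tr$, $\Pa+\SpT$, $\Pst+\Tr$,
$\Pst+\SpT$ and $\Tr+\SpT$ are NP-complete in simple cubic planar
graphs.
\end{thm}

\begin{proof}
For $\Pst\wedge\SpT$, start from Problem~\ref{pr:sat}. Block all fence
edges of $G_\varphi$ and attach a pendant edge to $t$. To make the graph
cubic, identify each leaf with the subdividing node of a new copy of
$K_4$ with one edge subdivided. A non-separating $s$-$t$ path cannot
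traverse a blocked edge, so it is a route. The modifications do not
change which routes are non-separating, so Lemma~\ref{lem:route}(b)
applies.

For the other problems, start from Problem~\ref{pr:one}. A
\textbf{diamond} is the complete graph on $\{a,b,c,d\}$ minus the edge
$ab$. Subdivide the track edge at $s$. Replace the new node, and also
$t$, by a diamond, where $a$ takes the edge to the neighbouring pole and
$b$ takes the other edge. Call this cubic plane graph $G_1$. Obtain
$G_2$ from $G_1$ by replacing every node of every link, including its
ends, by a triangle.

Suppose that $R$ is a route whose complement in $G_\varphi$ is a
spanning tree. In $G_1$, let it end with $a,c,d$ in both diamonds. In
$G_2$, let it pass through each new triangle along one edge. Both
changes keep the complement a spanning tree. We get a solution of all
five problems in $G_2$, with the two nodes $d$ as the prescribed ends.

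Conversely, in a cubic graph the complement of a path meets every node,
and the complement of a spanning tree has maximum degree at most 2. So a
solution of any of the five problems gives a path $P$ such that
$G_2-E(P)$ is a spanning tree. The path contains an edge of each
diamond, but not both edges leaving it. Therefore it has one end in each
diamond.

\begin{cl}
Contracting the new triangles turns $P$ into a path $P_1$ of $G_1$ that
contains all links and whose complement is a spanning tree.
\end{cl}

\begin{proof}
The path $P$ contains an edge of each triangle, and enters and leaves
the triangle once. It cannot use two of its edges, since the third would
be a component of the complement. So the contraction amounts to
contracting one edge of the path and two edges of the tree. Every node
of a link becomes an inner node of $P_1$. An edge joining two inner
nodes of $P_1$ belongs to $P_1$, as otherwise it would be a component of
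the complement.
\end{proof}

Consider a face bounded by a spine and a base. By the claim, the base by
itself is a contact of $P_1$ with this face. By Lemma~\ref{lem:contact},
$P_1$ has no edge on the spine. The nodes $g_i$ are not ends of $P_1$,
so the edges $g_if_i$ are unused as well. Hence $P_1$ avoids all fence
edges and follows a route between the diamonds. By
Lemma~\ref{lem:contact} again, it uses exactly one port of each comb.
Thus $\varphi$ is a yes-instance by Lemma~\ref{lem:route}(a).
\end{proof}

For $\Tr+\Tr$ there is a much shorter argument. Graphs whose nodes can
be partitioned into two induced trees are known as \textbf{Yutsis
graphs}. Their connection with Hamiltonian circuits in the dual is well
known; see \cite{Yutsis}.

\begin{thm}\label{thm:TT}
A simple cubic graph is a yes-instance of $\Tr+\Tr$ if and only if it is
a Yutsis graph. Consequently, $\Tr+\Tr$ is NP-complete in 3-connected
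cubic planar graphs.
\end{thm}

\begin{proof}
Let $G=(V,E)$ have $n\ge4$ nodes, and let the trees $T_1,T_2$ partition
$E$. Each has at least $3n/2-(n-1)\ge3$ edges. The sets $X_i$ of
non-leaf nodes of $T_i$ partition $V$. An edge of $T_2$ inside $X_1$
would join two leaves of $T_2$, which is impossible. So $G[X_1]$ is
$T_1$ without its leaves, a tree. The same holds for $X_2$.

Conversely, let $X_1,X_2$ partition $V$ and induce trees. The cut
between them has $|X_1|+2=|X_2|+2$ edges, so $|X_i|=n/2\ge2$ and every
node meets at most two cut edges. Orient the cut so that each node is
the head of at most one edge. Add every cut edge to the tree containing
its tail. This only attaches new leaves, so we obtain two trees
partitioning $E$.

By counting edges, partitions into two induced trees correspond to
minimal cuts with $n/2+2$ edges. In a plane cubic graph this is the
number of faces, so they correspond to Hamiltonian circuits of the dual.
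Hamiltonicity of planar triangulations is NP-complete \cite{Wig}, and
their duals are cubic and 3-connected.
\end{proof}

\subsection{NP-completeness of Problems $\Ci+\Tr$, $\Ci+\SpT$ and
$\Ci\wedge\SpT$}

\begin{thm}\label{thm:cross}
Problems $\Ci+\Tr$, $\Ci+\SpT$ and $\Ci\wedge\SpT$ are NP-complete in
simple subcubic single-crossing graphs. They are also NP-complete in
simple planar graphs with one node of degree 4 and all other degrees at
most 3.
\end{thm}

\begin{proof}
Block all fence edges of $G_\varphi$ and draw a new edge $st$ in the
outer face. In the resulting plane graph $G^+$ only $s$ has degree 4,
and $st$ is opposite to the track edge at $s$. Obtain $G^\times$ by
turning $s$ into a crossing: delete $s$ and merge each pair of opposite
edges into one edge. The following argument applies to both graphs.

The circuit in a solution of any of the three problems cannot traverse a
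blocked edge. So it lies within a cell, or it consists of a route $R$
and $st$. In the second case its complement has no isolated node, and it
is connected, or a tree, exactly when $G_\varphi-E(R)$ is.

For $\Ci+\Tr$ and $\Ci+\SpT$, use Problem~\ref{pr:one}. Deleting a
circuit within one cell leaves the circuit of another switch intact.
Hence only the second case can give a solution, and
Lemma~\ref{lem:route}(a) applies.

For $\Ci\wedge\SpT$, use Problem~\ref{pr:sat} and add blocked chords, in
the manner of \cite{Yang}. In each switch, subdivide the two arc edges
at the left pole and join the new nodes by a blocked edge inside the
switch. Do the same at $x_1$ and $y_1$ in the two hexagons of each
clause cell. A route passes through at most one end of each chord, so
the same routes are non-separating as before. But now every circuit of
the track within a cell has nodes both inside and outside it. Its own
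nodes have degree 3 and no edge crosses it, so its complement is
disconnected. Lemma~\ref{lem:route}(b) finishes the proof.
\end{proof}

\subsection{NP-completeness of covering with two paths or circuits}

The degree-4 reductions of \cite{BK} use Kotzig's correspondence
\cite{Kot} between Hamiltonian circuits of a cubic graph and Hamiltonian
decompositions of its line graph. We refine this correspondence so that
each node of degree 4 can be split in two. The starting point is the
following problem.

\begin{prob}\label{pr:ham}
Given a cubic plane graph $G$ and a set $F$ of edges meeting every node,
is there a Hamiltonian circuit containing $F$?
\end{prob}

Plesn\'ik \cite{Ples} proved that directed Hamiltonicity is NP-complete
in planar digraphs in which each node has in- and out-degrees $(1,2)$ or
$(2,1)$. Let $F$ consist of the arcs that are the only entering arc or
the only leaving arc of some node. The directed Hamiltonian circuits are
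precisely the undirected ones containing $F$. Thus Problem~\ref{pr:ham}
is NP-complete.

\begin{thm}\label{thm:cover}
Problem $\Ci\cup\Ci$ is NP-complete in simple cubic planar graphs.
Problems $\Pa\cup\Pa$, $\Pa\cup\Pst$, $\Pst\cup\Pss$, $\Pa\cup\Ci$ and
$\Pst\cup\Ci$ are NP-complete in simple subcubic planar graphs.
\end{thm}

\begin{proof}
Let $(G,F)$ be an instance of Problem~\ref{pr:ham} with at least four
nodes. The medial graph $M$ has node set $E(G)$, and for each node $v$
of $G$ it has a triangle on the three edges at $v$. It is plane and
4-regular. Call its edges \textbf{strands}. The four strands at
$e\in E(G)$ can be paired according to the two ends of $e$, or according
to the two sides of $e$. Split $e$ into two nodes joined by a
\textbf{rung}, using the first pairing if $e\in F$ and the second if
$e\notin F$. This gives a cubic plane graph $H$.

\begin{cl}\label{cl:kotzig}
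The graph $G$ has a Hamiltonian circuit containing $F$ if and only if
$H$ is covered by two Hamiltonian circuits that both contain all rungs.
\end{cl}

\begin{proof}
Such a cover is the same as a 2-colouring of the strands in which both
colour classes are Hamiltonian circuits of $M$ and the two strands at
each node of $H$ differ in colour.

Take such a colouring. The triangle of $v$ is not monochromatic, so
there is exactly one edge $e$ at $v$ at which its two strands agree. Say
that $v$ selects $e$. As $e$ has two strands of each colour, its other
end selects it too. The selected edges therefore form a perfect matching
$N$, and $N\cap F=\emptyset$ by the way the edges of $F$ were split. Let
$K$ be a circuit of $G-N$. A colour class stays in the same triangle
when it passes through $e\in N$, and moves to the triangle of the other
end when it passes through $e\notin N$. So it never leaves the triangles
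of the nodes of $K$. Since it has an edge in every triangle, $K$ is
Hamiltonian, and $F\subseteq E(K)$.

Conversely, let $K$ be a Hamiltonian circuit containing $F$, and let
$N=E(G)\setminus E(K)$. The graph $G-F$ is the union of the matchings
$N$ and $E(K)\setminus F$, so it has a proper colouring
$\beta:V(G)\to\mathbb Z_2$. Put $\sigma(v)=1$ if the edge of $N$ at $v$
lies inside $K$, and $\sigma(v)=0$ otherwise. Let $\chi=\beta+\sigma$.
If $e,f\in E(K)$ and $c\in N$ are the edges at $v$, give the strands
$ec$ and $cf$ of its triangle colour $\chi(v)$, and give $ef$ the other
colour.

For $c=uv\in N$ we have $\sigma(u)=\sigma(v)$, so $\chi(u)\ne\chi(v)$.
Each colour class therefore visits the edges of $K$ in order and visits
every $c\in N$ exactly once, so it is a Hamiltonian circuit of $M$.
Moreover, the two strands on each side of $c$ differ. For $e\in F$, the
two strands at each end differ by definition. Finally, let
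$e=uv\in E(K)\setminus F$. On the side of $e$ outside $K$, the strand in
the triangle of $u$ has colour $\chi(u)+\sigma(u)=\beta(u)$, and that of
$v$ has colour $\beta(v)$. These differ, and hence so do the two strands
on the other side.
\end{proof}

To force the rungs we use the hexagonal prism $Q$, which consists of two
hexagons joined by six spokes.

\begin{cl}\label{cl:prism}
The prism $Q$ can be covered by two Hamiltonian circuits, and in every
such cover both circuits contain all spokes.
\end{cl}

\begin{proof}
The two Hamiltonian circuits that zigzag through all spokes cover $Q$.
Suppose that a Hamiltonian circuit misses a spoke, and take a maximal
run of missed spokes. The hexagon edges along this run and the two used
spokes bounding it form a circuit, which must be the whole one. So it
uses just two consecutive spokes, and misses the two hexagon edges
between them. The second circuit of a cover then has at least four
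spokes, hence all six. It also has these two hexagon edges, so it
contains a 4-circuit, a contradiction.
\end{proof}

Replace every node of $H$ by a copy of $Q$ with one node deleted. The
three edges of the replaced node take the places of the three deleted
edges, with the rung in place of the spoke. The result $H'$ is simple,
cubic and planar. Two circuits covering a cubic graph are both
Hamiltonian, so in $H'$ each uses exactly two of the three edges leaving
a copy. Contracting everything outside the copy and applying
Claim~\ref{cl:prism}, we see that both use the rung. Contracting the
copies then gives a cover of $H$ as in Claim~\ref{cl:kotzig}.
Conversely, such a cover extends to $H'$ by the zigzag circuits. This
settles $\Ci\cup\Ci$. It also shows that in any cover of $H'$ each rung
lies in both circuits and each strand in exactly one.

For the other problems we may assume that $H'$ is 2-edge-connected,
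since otherwise the answer is no. For $\Pa\cup\Ci$ and $\Pst\cup\Ci$,
replace a strand $z_1z_2$ by pendant edges $z_1s$ and $z_2t$. The path
of a cover must join $s$ and $t$, so the covers correspond to those of
$H'$.

For two paths, replace a rung $z_1z_2$ by pendant edges $z_1z_1'$ and
$z_2z_2'$. Attach leaves $s,s'$ to $z_1'$ and leaves $t,t'$ to $z_2'$. A
cover of $H'$ gives a cover by an $s$-$t$ path and an $s'$-$t'$ path.
Conversely, two covering paths end at the four leaves. They cannot be
$sz_1's'$ and $tz_2't'$, so both run from $z_1$ to $z_2$. Closing these
subpaths with the rung gives a cover of $H'$.
\end{proof}

\subsection{NP-completeness of Problem $\Cut+\Fo$}

Call a red--blue colouring of the nodes \textbf{good} if no circuit is
monochromatic. In a graph containing a circuit, $\Cut+\Fo$ asks for a
good colouring. This is NP-complete in simple planar graphs \cite{HS}.

\begin{thm}\label{thm:cutF}
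Problem $\Cut+\Fo$ is NP-complete in planar graphs of maximum degree 6,
and in simple planar graphs of maximum degree 7.
\end{thm}

\begin{proof}
Replace each node $v$ of a simple plane graph by a path $v_1\dots v_k$
whose nodes take one edge of $v$ each, in cyclic order. It is enough to
force each such path to be monochromatic without imposing any other
condition.

The ends of a double edge have different colours in a good colouring.
Join $v_i$ to a new node $w_i$, and join $w_i$ and $w_{i+1}$ to a new
node $w_i'$, all by double edges drawn on the free side of the path.
This proves the first assertion.

For simple graphs we first build a planar graph $N$. Take a wheel with
centre $h$ and rim $r_1\dots r_5$. Add adjacent nodes $u,v$, with $v$
joined to $r_1,r_2$ and $u$ to $r_3,r_4,r_5$. Add $a$ joined to
$r_5,r_1,u,v$, and $w$ joined to $r_2,r_3,u,v$. So far this is the dual
form of Tutte's fragment \cite{Tut}. Now insert $z$ in the face $uvw$,
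then $y$ in $vwz$, then $x$ in $wzy$, each joined to the three nodes of
its face. The maximum degree of $N$ is 7, and the adjacent nodes $x,y$
have degrees 3 and 4. Colouring $a,u,w,y,r_2,h$ red and the rest blue is
good.

In every good colouring $x$ and $y$ differ. Indeed, suppose first that
$u,v$ are both red. Then $a,w$ are blue, and no two red rim nodes are
adjacent. The triangles $ar_5r_1$ and $wr_2r_3$ force two red rim nodes,
and these force $h$ to be blue. But two of the three blue rim nodes are
adjacent, giving a blue triangle. Hence $u,v$ differ. Every $K_4$ has two
nodes of each colour, so $y$ has the colour of $u$ and $x$ that of $v$.

Next take nodes $p_1,\dots,p_5,d,e$, three copies of $N$ with $(x,y)$
equal to $(p_1,p_2)$, $(p_2,p_3)$ and $(p_5,p_4)$, and the edges
\[
p_1p_3,\quad p_1p_4,\quad p_3p_4,\quad p_1p_5,\quad
dp_3,\quad dp_5,\quad ep_1,\quad ep_5 .
\]
This graph is simple and planar of maximum degree 7, and $d,e$ are nodes
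of degree 2 on a common face. If $p_1$ is red in a good colouring, then
in turn $p_2$ is blue, $p_3$ red, $p_4$ blue, $p_5$ red, and $d,e$ both
blue. These colours do extend to a good colouring, and in it $d$ and $e$
have no blue neighbour. Place a copy of this graph along each path edge
$v_iv_{i+1}$, with $d=v_i$ and $e=v_{i+1}$. Each $v_i$ gets degree at
most $1+2+4=7$, and the second assertion follows.
\end{proof}

Every connected simple graph of maximum degree at most 4, except $K_5$,
has a good colouring \cite{KM}. For planar $\Cut+\Fo$ we leave open
maximum degree 5, and for simple graphs also maximum degree 6.

\section{Algorithms}

We use three known results on treewidth. First, a class excluding a
planar minor has bounded treewidth \cite{RS5}. Second, on graphs of
bounded treewidth, decision and linear optimization problems expressible
in monadic second-order logic, with quantification over node and edge
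sets, are polynomial \cite{ALS,Cou}. All 44 problems are so expressible.
The third result is the following. Recall that a \textbf{torso} of a
tree-decomposition is the graph induced by a bag, with its intersections
with adjacent bags made into cliques.

\begin{thm}[Robertson and Seymour \cite{RS}]\label{thm:RS}
For every single-crossing graph $K$ there is a number $k$ such that
every graph with no $K$ minor has a tree-decomposition in which adjacent
bags share at most three nodes and each torso is planar or has treewidth
at most $k$.
\end{thm}

Call a set $X$ of nodes of $G=(V,E)$ a \textbf{shore} if at most three
edges leave it, and both $X$ and $V\setminus X$ induce connected graphs
with at least two nodes.

\begin{lem}\label{lem:shore}
Let $K$ and $k$ be as in Theorem~\ref{thm:RS}. A connected subcubic
graph $G$ with no $K$ minor and no shore is planar or has treewidth at
most $\max(k,5)$.
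\end{lem}

\begin{proof}
Suppose that the treewidth is larger. Then some torso $G_0$ also has
larger treewidth, so it is planar and has at least seven nodes. If $G$
had parallel edges or a node of degree at most 2, some two adjacent
nodes would be left by at most three edges. Deleting them would leave at
most three components, and a largest one would be a shore. So $G$ is
simple and cubic. Every minimal cut with at most three edges is thus the
set of the three edges at a node. Since cuts are disjoint unions of
minimal cuts, the same holds for every cut with at most three edges.

The neighbourhood $S$ of a component of $G-V(G_0)$ is a clique of $G_0$
with $|S|\le3$. Let $Y$ be the union of all components whose
neighbourhood lies in $S$. Add to $Y$ the nodes of $S$ having at least
two neighbours in $Y$. At most three edges leave the resulting set, one
for each node of $S$, and at least four nodes lie outside it. Hence $Y$
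is a single node, and $S$ is a triangle of $G_0$.

Fix a plane drawing of $G_0$. If $S$ does not bound a face, then $G-S$
has at least three components: $Y$, one meeting the inside of $S$, and
one meeting the outside. Each sends at least three edges to $S$, and $S$
meets at most nine edges. So there are exactly three components, each a
single node, and $G$ has six nodes, a contradiction. Thus every node
outside $G_0$ can be drawn in its own triangular face of $G_0$, and $G$
is planar.
\end{proof}

\begin{thm}\label{thm:alg}
For every single-crossing graph $K$, Problems $\Ci\wedge\SpT$,
$\Ci+\SpT$ and $\Ci+\Tr$ are polynomial in subcubic graphs with no $K$
minor.
\end{thm}

\begin{proof}
We compute the maximum length of a non-separating circuit, or find that
none exists. This solves $\Ci\wedge\SpT$. It also solves $\Ci+\SpT$,
which asks whether the maximum is $|E|-|V|+1$.

For the recursion, give each pair of edges at each node a weight, which
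is a nonnegative integer or $-\infty$. The weight of a circuit is the
sum over the pairs it uses. Initially all weights are 1.

\emph{Graphs without a shore.} Here we can find a best non-separating
circuit, even subject to avoiding a given node or using a given pair. If
the graph is planar, fix a drawing. The nodes of a circuit have degree
at most 1 in its complement, so a non-separating circuit cannot have
edges both inside and outside it. It therefore bounds a face, and we
test all faces. If the graph is not planar, its treewidth is bounded by
Lemma~\ref{lem:shore}, and we use \cite{ALS}, representing each pair by
an extra weighted element attached to its node.

\emph{Graphs with a shore.} Find a smallest shore $X$ by trying all sets
of at most three edges, and let $Y=V\setminus X$. Let $G/Y$ and $G/X$
arise by contracting $Y$ to a node $y$ and $X$ to a node $x$,
respectively. Both are subcubic minors of $G$. The graph $G/Y$ has no
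shore, since the side not containing $y$ would be a smaller shore of
$G$.

As $G[Y]$ is connected, a circuit inside $X$ is non-separating in $G$ if
and only if it is so in $G/Y$. The same holds with $X$ and $Y$
exchanged. Any other circuit $C$ uses exactly two edges between $X$ and
$Y$, and yields a circuit in each contracted graph. If $C$ is
non-separating, so are both of these. Conversely, if both are
non-separating, then there is a third edge between $X$ and $Y$, and $x$
and $y$ are leaves of the two complements. So $G[X]-E(C)$ and
$G[Y]-E(C)$ are connected, and the third edge joins them. Hence $C$ is
non-separating.

In $G/Y$, record the best weight of a non-separating circuit avoiding
$y$. For each pair of edges at $y$, also compute the best weight of one
using this pair, counting nothing at $y$. Make this value (or $-\infty$
if there is no such circuit) the weight of the same pair at $x$. The
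optimum for $G$ is the larger of the recorded value and the optimum for
$G/X$. There is one recursive call, on a smaller graph, and finite
weights never exceed the original number of nodes. So the algorithm is
polynomial.

Finally consider $\Ci+\Tr$. The two edges at a node of degree 2 lie in
the same part of any solution. If they are parallel, they must be the
circuit, and we test this directly. Otherwise we replace them by one
edge, obtaining an equivalent instance that is a minor of $G$. When no
node of degree 2 remains, all degrees are odd and the tree must be
spanning. We are then left with $\Ci+\SpT$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The NP-complete cases follow from the results listed in Table~\ref{tab},
all of which hold for simple graphs. If $\cG$ misses a planar graph, it
has bounded treewidth and every problem is polynomial. It remains to
treat types II and III with $\Delta=3$.

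In a solution of a problem of type II, every node of degree 3 is an end
of one of the paths. So we reject if there are more than four such
nodes. Otherwise deleting them leaves only paths and circuits, and the
treewidth is at most 6. (For partitions of subcubic graphs into any
number of paths, see \cite{MWY}.) For type III, the class $\cG$ misses
some single-crossing graph $K$, and Theorem~\ref{thm:alg} applies.
\end{proof}

\end{document}
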